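\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Size and structure of the singular set for minima of discontinuous functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\div{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\Sing{\operatorname{Sing}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative minimizers of degenerate elliptic functionals with a discontinuity of type $\chi_{\{u>0\}}$, for anisotropic $p$-homogeneous kernels with H\"older coefficients and any $1<p<\infty$. We prove that the free boundary is $C^{1,\gamma}$ outside a closed set of Minkowski dimension at most $n-2-\eta$, which is empty in the plane. For every $p$ we construct a real analytic kernel with a singular minimizer in $\R^3$, so the critical dimension of the class is exactly three. Finally, after a local modification of this kernel that gives up its homogeneity, we find a minimizer in $\R^3$ with a singular point at which the blow-up is not unique and no blow-up is a cone.
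\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $\phi\in W^{1,p}(\Omega)$, $1<p<\infty$, be nonnegative. This paper concerns the singular points of the free boundary $\Gamma(u):=\partial\{u>0\}\cap\Omega$ of a solution $u\ge0$ to
\begin{equation}\label{P}
\min\Big\{\int_\Omega G(X,\nabla v)+f(X)(v^+)^m+Q(X)\chi_{\{v>0\}}\,dX\ :\ v\in \phi+W^{1,p}_0(\Omega)\Big\}.
\end{equation}
For some $\lambda,\beta\in(0,1)$, the data obey the following conditions.
\begin{itemize}
\item[(G1)] $|\nabla_\xi G(X,\xi)-\nabla_\xi G(Y,\xi)|\le\lambda^{-1}|X-Y|^\beta|\xi|^{p-1}$.
\item[(G2)] $\lambda|\xi|^p\le G(X,\xi)\le\lambda^{-1}|\xi|^p$.
\item[(G3)] $G(X,t\xi)=|t|^pG(X,\xi)$. On $\{\frac12\le|\xi|\le2\}$ we have $\|G(X,\cdot)\|_{C^{2,1}}\le\lambda^{-1}$ and $D^2_\xi G\ge\lambda\,\mathrm{Id}$.
\item[(g1)] $1\le m<p$, $\ |f|\le\lambda^{-1}$, $\ Q\ge\lambda$ and $\|Q\|_{C^{0,\beta}}\le\lambda^{-1}$.
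\end{itemize}
The model kernel is the $p$-th power of a Riemannian or Finsler metric with H\"older coefficients. Constants depending only on $n,p,m,\lambda,\beta$ are called \textit{universal}. We write $\Sing(u)$ for the set of points of $\Gamma(u)$ near which $\Gamma(u)$ is not a $C^{1,\gamma}$ hypersurface, with $\gamma$ as in Theorem \ref{t flat}.

The theory starts with Alt and Caffarelli \cite{AC}, for $G=|\xi|^2$ and $f=0$. In that case the monotonicity formula of Weiss \cite{W} shows that blow-ups are cones, and singularities first appear in dimension seven \cite{CJK,DJ,JS,OAI}. Quasilinear versions were studied in \cite{ACF,DP}. Problem \eqref{P} was treated by Leit\~ao and Teixeira \cite{LT} for $2\le p<n$. Under qualitative forms of (G1) and (G3), they show that the reduced free boundary has full $\mathcal H^{n-1}$ measure. They prove that it is $C^{1,\gamma}$ when $G$ is a quadratic form with Lipschitz coefficients.

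The closest work to ours is that of De Rosa, Neumayer and Yu \cite{DNY}. They prove $\mathcal H^{n-2-\eta}(\Sing(u))=0$, and full regularity in the plane, for $G=|\xi|^p$ and for uniformly convex kernels $G(\xi)$ of quadratic growth, which need not be homogeneous. They show that monotonicity formulas of Weiss type fail in the latter class. They also announce that a forthcoming work contains a singular minimizer in $\R^3$ for that class. We have not seen this construction, and we claim no priority for the existence of such an example with quadratic growth.

Section \ref{S bounds} collects the basic estimates. In Section \ref{S flat} we prove that flat free boundaries are $C^{1,\gamma}$ for all the functionals above. In Section \ref{S size} we show that $\Sing(u)=\emptyset$ if $n=2$, and that in general
$$
\big|\{X\in\Omega':\dist(X,\Sing(u))<r\}\big|\le Cr^{2+\eta},\qquad \Omega'\Subset\Omega,
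$$
with $\eta>0$ universal. Compared with \cite{DNY}, this allows variable coefficients, a source term, and anisotropy for $p\neq2$. The proof is direct and needs no continuity argument in the space of kernels.

In Section \ref{S cone} we construct, for every $p$ and every $n\ge3$, a real analytic kernel satisfying (G1)--(G3) and a unique minimizer whose free boundary is
$$
\{X_1^2+X_2^2=X_3^2\}.
$$
Thus, for every $p$, the critical dimension of \eqref{P} is three and $\eta$ cannot exceed $1$.

If blow-ups were always cones, Federer's dimension reduction would give the matching bound $n-3$. In Section \ref{S DSS} we show that they need not be. We find a minimizer in $\R^3$ which satisfies
$$
u(RX)=R\,u(X)\quad\text{for some }R>1,
$$
but whose free boundary is not a cone. Its kernel is homogeneous only outside a compact set of gradients, and for $p=2$ it belongs to the class of \cite{DNY}. In that class, therefore, no monotonicity formula of any form can force blow-ups to be homogeneous.

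We do not decide whether $\Sing(u)$ can have dimension strictly between $n-3$ and $n-2$. The analogous question for anisotropic minimal hypersurfaces is also open \cite{DR}. Nor do we know whether the example of Section \ref{S DSS} can be realized under (G3).

\section{Gradient bounds and blow-up limits}\label{S bounds}

For $2\le p<n$ the results of this section are essentially in \cite{LT}. We give short proofs valid for all $p$.

\begin{proposition}\label{p bounds}
Let $u$ solve \eqref{P} and let $\Omega'\Subset\Omega$. There are universal $L,c>0$ and a radius $r_0=r_0(u,\Omega')$ such that, for $Z\in\Gamma(u)\cap\Omega'$, we have $|\nabla u|\le L$ in $B_{2r_0}(Z)$ and
\begin{equation}\label{ND}
\sup_{B_r(Y)}u\ge cr\qquad\text{for }Y\in\overline{\{u>0\}},
\end{equation}
provided $Y\in B_{r_0}(Z)$ and $r\le r_0$.
\end{proposition}

\begin{proof}
Minimizers are continuous \cite[Ch.~7]{Gi}, so $u\le1$ near $Z$. There the lower order terms are bounded, and $\pm u$ lie in a De Giorgi class. The Harnack inequality for such functions \cite{DT}, \cite[Ch.~7]{Gi} reads $\sup_{B_r}u\le C(\inf_{B_r}u+r)$. Hence $u\le C\dist(\cdot,\Gamma(u))$ near $Z$. The gradient bound follows from the interior $C^{1,\alpha}$ estimate \cite{Li} for the equation $\div\nabla_\xi G(X,\nabla u)=mfu^{m-1}$ in $\{u>0\}$.

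For balls centered at $Y$, put $\kappa(r)=r^{-1}\sup_{B_r}u$ and $V(r)=r^{-n}|\{u>0\}\cap B_r|$. Suppose $\kappa(r)$ is small. Comparing $u$ with $(u-\kappa(r)r\zeta)^+$, where $\zeta$ is a cut-off between $B_{r/2}$ and $B_r$, gives $V(r/2)\le C\kappa(r)V(r)$. The gradient bound gives $\kappa(r/4)^n\le CV(r/2)$. So $E=\kappa^n+V$ satisfies
$$E(r/4)\le C\kappa(r)V(r)\le CE(r)^{1+1/n}.$$
If $\kappa(r)$ is below a universal constant, then $E(4^{-j}r)\to0$ and $u(Y)=0$. This proves \eqref{ND}.
\end{proof}

Let $p'=p/(p-1)$. For a convex $\Phi$ with $\Phi(0)=0$, set
$$
J_\Phi(v)=\int\Phi(\nabla v)+\tfrac1{p'}\chi_{\{v>0\}}\,dX .
$$
The functional frozen at $Z$ is a multiple of $J_\Phi$, where $\Phi=H^p/p$ and the norm $H=H_Z$ is given by $H^p=(p-1)G(Z,\cdot)/Q(Z)$. For $rR\le r_0$, the rescaling $u_{Z,r}=u(Z+r\,\cdot)/r$ satisfies
\begin{equation}\label{AM}
J_\Phi(u_{Z,r};B_R)\le J_\Phi(v;B_R)+C_Rr^\beta\qquad\text{for }0\le v\in u_{Z,r}+W_0^{1,p}(B_R).
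\end{equation}
Indeed, it suffices to consider $v\le LR$ with $J_\Phi(v)\le J_\Phi(u_{Z,r})$, and then (G1) and (g1) bound the errors.

Let $\mathcal M$ be the set of pairs $(H,u)$ with the following properties. The kernel $H^p$ satisfies (G2) and (G3), with the universal constant valid for the frozen kernels. The function $u\colon\R^n\to[0,\infty)$ is $L$-Lipschitz, satisfies \eqref{ND} for all $r$, has $0\in\Gamma(u)$, and minimizes $J_\Phi$ under compactly supported Lipschitz perturbations.

The set $\mathcal M$ is compact under locally uniform convergence. It contains every limit of $(H_{Z_j},u_{Z_j,r_j})$ with $Z_j\in\Gamma(u)\cap\Omega'$ and $r_j\to0$. To see that a limit of $u_j$ minimizes against a competitor $v$ in $B_R$, compare $u_j$ with $\zeta v+(1-\zeta)u_j$, use lower semicontinuity, and let the cut-off $\zeta$ increase to $\chi_{B_R}$.

We shall use one pointwise identity several times. Let $\Phi^*$ be the Legendre transform of $\Phi$. Given a vector field $\sigma$, put
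$$
b(X,\xi)=\Phi(\xi)+\Phi^*(\sigma)-\sigma\cdot\xi\ \ge0,\qquad P=\tfrac1{p'}-\Phi^*(\sigma).
$$
Then, for $v\ge0$ and almost everywhere,
\begin{equation}\label{cal}
\Phi(\nabla v)+\tfrac1{p'}\chi_{\{v>0\}}=\sigma\cdot\nabla v+\big(b(X,\nabla v)+P\big)\chi_{\{v>0\}} .
\end{equation}
If $\Phi=H^p/p$ and $\sigma=D\Phi(\xi)$, then $b(X,\xi)=0$ and $P=(1-H(\xi)^p)/p'$.

\section{Smoothness of flat free boundaries}\label{S flat}

We say that $u$ is \textit{$\e$-flat} in $B_r(Z)$, in a direction $e$ with $H_Z(e)=1$, if
$$
(e\cdot(X-Z)-\e r)^+\le u(X)\le(e\cdot(X-Z)+\e r)^+\quad\text{in }B_r(Z).
$$

\begin{theorem}\label{t flat}
There are universal $\bar\e,\gamma>0$ with the following property, after $r_0$ is decreased. If $u$ solves \eqref{P} and is $\bar\e$-flat in $B_r(Z)$, with $Z\in\Gamma(u)\cap\Omega'$ and $r\le r_0$, then $\Gamma(u)$ is a $C^{1,\gamma}$ graph near $Z$.
\end{theorem}

We follow the linearization method of De Silva \cite{DS}, and compare with barriers through the energy as in De Silva and Savin \cite{DSS}. Half-relaxed limits take the place of their Harnack inequality at the free boundary.

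\begin{lemma}\label{l flat}
There is a universal $\ell$ such that, for each small $\vartheta>0$, there is $\e_0>0$ with the following property. Let $H$ be a frozen norm and $\e\le\e_0$. Let $u\ge0$ be $L$-Lipschitz in $B_1$, satisfy \eqref{ND}, have $0\in\Gamma(u)$, and minimize $J_\Phi$ in $B_1$ up to an error $\e^\ell$. If $u$ is $\e$-flat in $B_1$ in a direction $e$, then it is $\frac\e2$-flat in $B_\vartheta$ in a direction $e'$ with $|e'-e|\le C\e$.
\end{lemma}

\begin{proof}
Take counterexamples $u_j$ with $\e_j\to0$, $H_j\to H$ and $e_j\to e$. Put $w_j=(u_j-e_j\cdot X)/\e_j$ and $a=D^2\Phi(e)$. Note that $ae=(p-1)D\Phi(e)$.

Let $B\Subset B_1\cap\{e\cdot X>0\}$ be a ball, and let $v_j$ minimize $\int_B\Phi_j(\nabla v)$ with the boundary values of $u_j$. Uniform convexity gives $\int_B|\nabla(u_j-v_j)|^p\le C\e_j^{\ell\min(1,p/2)}$. Both functions are locally uniformly Lipschitz. Hence $|u_j-v_j|=o(\e_j)$ locally in $B$, if $\ell>n+2$ is large enough. The function $(v_j-e_j\cdot X)/\e_j$ is bounded by $1$. It solves a divergence form equation with coefficients $\int_0^1D^2\Phi_j(e_j+s(\nabla v_j-e_j))\,ds$, which are locally uniformly elliptic. By De Giorgi's theorem, a subsequence of $w_j$ converges locally uniformly in $B_1\cap\{e\cdot X>0\}$.

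On $B_1\cap\{e\cdot X\ge0\}$ define
$$
\underline w(X)=\liminf_{j\to\infty,\ Y\to X}w_j(Y),\qquad
\overline w(X)=\limsup_{j\to\infty,\ Y\to X,\ u_j(Y)>0}w_j(Y).
$$
Then $-1\le\underline w\le\overline w\le1$, and $\underline w=\overline w$ where $e\cdot X>0$. Note also that $w_j\to+\infty$ where $e\cdot X<0$.

Suppose that a quadratic polynomial $q$ with $\operatorname{tr}(aD^2q)>0$ touches $\underline w$ strictly from below at $X_0$, and that either $e\cdot X_0>0$ or $ae\cdot\nabla q(X_0)>0$. Choose a small ball $B$ around $X_0$, then a small $\tau>0$, and set $\varphi_j=e_j\cdot X+\e_j(q+2\tau)$. For large $j$ we have $\varphi_j<u_j$ near $\partial B$. Along a subsequence, $\varphi_j-u_j\ge\tau\e_j$ at points tending to $X_0$.

Apply \eqref{cal} in $B$ with $\sigma=D\Phi_j(\nabla\varphi_j)$. We have $\div\sigma\ge c\e_j$, and either $u_j>0$ in $B$ or $P\le0$ in $B$. Therefore
$$
J_{\Phi_j}(u_j;B)-J_{\Phi_j}(\max(u_j,\varphi_j);B)\ge\int_B(\varphi_j-u_j)^+\div\sigma\ge c\,\e_j^{n+2},
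$$
which contradicts $\ell>n+2$.

The same argument excludes that $q$ touches $\overline w$ strictly from above, with $\operatorname{tr}(aD^2q)<0$ and either $e\cdot X_0>0$ or $ae\cdot\nabla q(X_0)<0$. Now $\varphi_j=e_j\cdot X+\e_j(q-2\tau)$, the competitor is $\min(u_j,\varphi_j^+)$, and $P\ge0$ in the boundary case. There are points where $u_j>0$ and $u_j-\varphi_j\ge\tau\e_j$. By \eqref{ND}, $u_j-\varphi_j^+\ge c\e_j$ at nearby points, so the gain is again $c\,\e_j^{n+2}$.

Change variables linearly so that $a=\mathrm{Id}$ and $e$ is a positive multiple of $e_n$, and reflect $\overline w,\underline w$ evenly. For each $\delta>0$, the function $\overline w+\delta|X_n|$ is subharmonic in the viscosity sense. Indeed, a polynomial with $\Delta q<0$ touching it from above on $\{X_n=0\}$ would have $\pm\partial_nq\ge\delta$ for both signs. So $\overline w$ is subharmonic, and likewise $\underline w$ is superharmonic. They agree almost everywhere, and the mean value inequalities give $\overline w\le\underline w$. Thus both equal one harmonic function $w$.

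In the original variables, $w(0)=0$, $D\Phi(e)\cdot\nabla w(0)=0$ and $|w-\nabla w(0)\cdot X|\le C\vartheta^2$ in $\overline{B_\vartheta}$. Hence $H_j(e_j+\e_j\nabla w(0))=1+o(\e_j)$. Normalizing this vector, we find that $u_j$ is $\frac{\e_j}2$-flat in $B_\vartheta$ for large $j$, provided $C\vartheta\le\frac14$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t flat}]
Fix $\vartheta$ with $\vartheta^\beta\le2^{-\ell}$ and take $\bar\e=\e_0/8$. If $r_0$ is small, $u$ is $\e_0$-flat in $B_{r/2}(Z')$ for every $Z'\in\Gamma(u)\cap B_{r/2}(Z)$. By \eqref{AM}, Lemma \ref{l flat} can be iterated. So $u$ is $2^{-k}\e_0$-flat in $B_{\vartheta^kr/2}(Z')$ for all $k$, and successive directions differ by at most $C2^{-k}\e_0$. This gives the conclusion with $\vartheta^\gamma=1/2$.
\end{proof}

\section{Hausdorff and Minkowski estimates of the singular set}\label{S size}

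We now count the balls in which a minimizer fails to be flat.

\begin{theorem}\label{t size}
Let $u$ solve \eqref{P}. If $n=2$, then $\Sing(u)=\emptyset$. If $n\ge3$, there is a universal $\eta>0$ such that, for every $\Omega'\Subset\Omega$ and $r<1$, the set $\Sing(u)\cap\Omega'$ can be covered by $C(u,\Omega')\,r^{-(n-2-\eta)}$ balls of radius $r$.
\end{theorem}

For $(H,u)\in\mathcal M$, let $S_r(u)$ be the set of $Z\in\Gamma(u)$ such that $u$ is not $\frac{\bar\e}4$-flat in $B_r(Z)$. In the open set $\mathcal O=\{u>0,\ \nabla u\ne0\}$ the function $u$ is $C^2$. There we write $\nu=\nabla u/|\nabla u|$ and $a=D^2\Phi(\nabla u)$.

\begin{lemma}\label{l gap}
There is a universal $c>0$ such that, if $(H,u)\in\mathcal M$ and $0\in S_1(u)$, then some ball $B_{2c}(Y)\subset B_{1/c}\cap\{u>0,\ |\nabla u|\ge c\}$ satisfies $\int_{B_c(Y)}|\nabla\nu|^2\ge c^{n+1}$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples $u_j$ with $c=1/j$, converging to $(H,u)\in\mathcal M$. The convergence is locally $C^1$ in $\{u>0\}$. By lower semicontinuity, $\nu$ is locally constant in $\mathcal O$. By the equation, so is $\nabla u$. Hence $u$ is affine on each component of $\{u>0\}$, and each component is a half-space.

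If there were two components, the blow-down of $u$ would be a minimizer that is positive almost everywhere and has a convex kink along a hyperplane. Adding a small nonnegative bump would lower its energy. Thus $u=(e\cdot X)^+$, and domain variations give $H(e)=1$. By \eqref{ND}, $u_j$ is $\frac{\bar\e}4$-flat in $B_1$ for large $j$, a contradiction.
\end{proof}

The next lemma rests on an inequality of Sternberg--Zumbrun type \cite{SZ}, as does \cite{DNY}. We derive it by comparing $u$ with its translates, a device from \cite{SV,CSV}. This requires no information on the free boundary.

\begin{lemma}\label{l pack}
Let $(H,u)\in\mathcal M$, and let $N_k$ be the cardinality of a maximal $2^{-k}$-separated subset of $S_{2^{-k}}(u)\cap B_2$. Then $\sum_{k\ge0}N_k2^{-k(n-2)}\le C$, with $C$ universal.
\end{lemma}

\begin{proof}
Fix a cut-off $\zeta_0$ equal to $1$ near the closure of $B:=B_{3+1/c}$, and a unit vector $e$. Define $u_s$ by $u_s(X+s\zeta_0(X)e)=u(X)$. After a change of variables, $J_\Phi(u_s)$ is a $C^2$ function of $s$ with bounded second derivative, and it is minimal at $s=0$. Hence $J_\Phi(u_s)\le J_\Phi(u)+Cs^2$. Let $v_s=\max(u,u_s)$. Since
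$$J_\Phi(v_s)+J_\Phi(\min(u,u_s))=J_\Phi(u)+J_\Phi(u_s),$$
minimality gives $J_\Phi(v_s)\le J_\Phi(u)+Cs^2$. Consequently, for $\zeta\in C_c^\infty(B\cap\mathcal O)$,
$$
J_\Phi(v_s+s\zeta)-J_\Phi(v_s)\ge-Cs^2 .
$$
Near $\operatorname{supp}\zeta$, the quotient $(v_s-u)/s$ converges weakly-$*$ in $W^{1,\infty}$ to $(\partial_eu)^-$ as $s\downarrow0$. Divide by $s^2$ and use $\div D\Phi(\nabla u)=0$ to get
$$
\int a\nabla(\partial_eu)^-\cdot\nabla\zeta+\frac12\int a\nabla\zeta\cdot\nabla\zeta\ge-C .
$$
The average of $(\partial_eu)^-$ over $e$ is $c_n|\nabla u|$. Testing $\div(a\nabla\partial_iu)=0$ with $\zeta\nu_i$ and summing, we conclude that
\begin{equation}\label{SZ}
\int\zeta\,|\nabla u|\sum_ia\nabla\nu_i\cdot\nabla\nu_i=-\int a\nabla|\nabla u|\cdot\nabla\zeta\le C+C\int a\nabla\zeta\cdot\nabla\zeta .
\end{equation}

To each point of the $k$-th separated set, Lemma \ref{l gap} at scale $r=2^{-k}$ assigns a ball $B_{2cr}(Y)$. Take a cut-off between $B_{cr}(Y)$ and $B_{3cr/2}(Y)$. On its support the distance to $\Gamma(u)$ is comparable to $r$, so these supports have bounded overlap. Let $\zeta$ be $\tau$ times the sum of the cut-offs with $k\le K$, and let $S=\sum_{k\le K}N_k2^{-k(n-2)}$. Then \eqref{SZ} gives $c'\tau S\le C+C\tau^2S$. A small universal $\tau$ yields $S\le C$.
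\end{proof}

\begin{proof}[Proof of Theorem \ref{t size}]
Let $u_0$ be a limit of $u_{Z_j,r_j}$, with $Z_j\in\Sing(u)\cap\Omega'$ and $r_j\to0$. By Theorem \ref{t flat} and \eqref{ND}, every limit of singular points of the rescalings lies in $S_r(u_0)$ for all $r>0$. In particular $N_k\ge1$ for all $k$, which contradicts Lemma \ref{l pack} if $n=2$.

Let $n\ge3$ and let $K$ be large. By Lemma \ref{l pack}, $N_k\le CK^{-1}2^{k(n-2)}$ for some $3\le k\le K$. By compactness we obtain the following, for all small $r$ and all $Z\in\Sing(u)$ in a given compact subset of $\Omega$. For some $3\le k\le K$, the set $\Sing(u)\cap\overline{B_r(Z)}$ is covered by at most $CK^{-1}2^{k(n-2)}$ balls of radius $2^{2-k}r$ centered on $\Sing(u)$.

Put $\eta=1/K$ and $s=n-2-\eta$. The sum of the $s$-th powers of the new radii is at most $CK^{-1}r^s$, and this is at most $r^s$ for a universal $K$. Start from a finite cover and repeat the subdivision, stopping at each ball as soon as its radius is at most $\varrho$. The final radii exceed $2^{-K}\varrho$, so there are at most $C\varrho^{-s}$ balls.
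\end{proof}

\section{A singular minimizer in dimension three}\label{S cone}

This section shows that full regularity stops at $n=2$, whatever the value of $p$.

\begin{theorem}\label{t cone}
Let $1<p<\infty$ and $n\ge3$. There are a kernel $G=G(\xi)$ satisfying {\rm(G1)--(G3)}, real analytic in $\R^n\setminus\{0\}$, and a $1$-homogeneous function $u\ge0$ with
$$\{u>0\}=\{X_1^2+X_2^2>X_3^2\},$$
such that, in every bounded $\Omega$, $u$ is the unique solution of \eqref{P} with $f=0$, $Q=p-1$ and $\phi=u$.
\end{theorem}

We take $G=H^p$, with $H$ close to the norm whose unit ball is a cylinder. Nearly crystalline norms were used by Morgan \cite{Mo} to produce a singular anisotropic minimal cone in $\R^4$; see also \cite{MY}. As in \cite{MS}, we choose the solution first and the kernel afterwards.

Call a norm $H$ on $\R^2$ \textit{admissible} if it is even in each variable and its unit circle is smooth with positive curvature. Extend it to $\R^2\times\R^{n-2}$ as $H(|\xi'|,|\xi''|)$, and let $\Phi=H^p/p$. The Hessian of $\Phi$ splits into the planar Hessian and the multiples $\partial_1\Phi/|\xi'|$ and $\partial_2\Phi/|\xi''|$ of the identity. It is therefore positive definite.

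In $\R^3$ use cylindrical coordinates $(\rho,\theta,z)$ and put $t=z/\rho$. For a function $\rho\,h(t)$ write, in the frame $(e_\rho,e_z)$,
$$
\xi=(\xi_1,\xi_2)=\nabla(\rho h)=(h-th',h'),\qquad \sigma=D\Phi(\xi)=(A,-B),\qquad \mathbf n=(-t,1).
$$
Then $\xi'=h''\mathbf n$. The equation $\div\sigma=0$ reads $A-tA'-B'=0$, that is,
\begin{equation}\label{ODE}
D^2\Phi(\xi)[\mathbf n,\mathbf n]\,h''+A=0 .
\end{equation}
For a solution, set $2\psi=B+tA$ and $N=H(\xi)^p=\sigma\cdot\xi$. Then
\begin{equation}\label{rel}
A=\psi',\qquad B=2\psi-t\psi',\qquad N=h\psi'-2h'\psi,\qquad N'=p\,\sigma\cdot\xi'=-2p\,\psi h''.
\end{equation}
In this section, constants depend only on $p$.

\begin{lemma}\label{l profile}
There is $\Lambda$ such that, for every small $\e>0$, there are an admissible norm, real analytic in $\R^n\setminus\{0\}$, and an even solution $h$ of \eqref{ODE} on $[-1,1]$ with the following properties.
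\begin{itemize}
\item[(a)] $h''<0$, $\ A>0$, $\ h(1)=0$, $\ h'(1)=-1$ and $N(1)=1$.
\item[(b)] On $[0,1]$, $\ |h-(1-t)|+|A-(1-t)|\le\e$ and $0\le1-N\le\e(1-t)$.
\item[(c)] $\Lambda^{-1}|\cdot|\le H\le\Lambda|\cdot|$.
\item[(d)] $D^2\Phi^*\big(\sigma(t)+s(1,t)\big)[(1,t),(1,t)]\le\Lambda$ for $|t|\le\frac12$ and $|s|\le\Lambda^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: the profile.} Let $\delta>0$ be small, $t_1=1-\delta$, and $h=1-\sqrt{t^2+\delta^2}$ near $[-t_1,t_1]$. Let $\psi$ be the odd solution of
\begin{equation}\label{psi}
h\psi''-h'\psi'+2(p-1)h''\psi=0,\qquad \psi(0)=0,\quad\psi'(0)=h(0).
\end{equation}
Define $\sigma=(A,-B)$ and $N$ by the first three formulas in \eqref{rel}. Then \eqref{psi} is exactly the identity $N'=p\,\sigma\cdot\xi'$.

We have $(\psi'/h)'=2(p-1)|h''|\psi/h^2$. Moreover $|h''|=\delta^2(t^2+\delta^2)^{-3/2}$ and $h\ge(1-t)/2$ on $[0,t_1]$, so $\int_0^{t_1}t|h''|h^{-2}\le C\delta$. Gronwall's inequality gives $1\le\psi'/h\le1+C\delta$. Using \eqref{psi} again we find, on $[0,t_1]$,
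$$
\psi'=1-t+O(\delta),\qquad0\le\psi\le2t,\qquad\psi''=O(1),\qquad t\psi''=-t+O(\delta).
$$
It follows that
$$
N=1+O(\delta),\qquad B=t+O(\delta),\qquad \sigma\wedge\sigma'=2\psi\psi''-\psi'^2=-1+O(\delta),\qquad\xi\wedge\xi'=hh''<0 .
$$

\textit{Step 2: the norm.} The arc $\hat\xi=N^{-1/p}\xi$, $|t|\le t_1$, is regular and symmetric about the first axis. It satisfies $\sigma\cdot\hat\xi'=0$ and $\sigma\cdot\hat\xi>0$. Its normal $\sigma$ has $A>0$ and turns strictly in the same sense as $\hat\xi$. Hence the arc is convex with positive curvature.

Near the endpoint $\hat\xi(t_1)=(1,-1)+O(\delta)$, the arc is the graph of a convex function of the first coordinate, with slope $A/B\in(0,C\delta]$. Since this slope is positive, the function extends to a smooth even function with positive second derivative. Reflection in the axes gives the unit circle of an admissible norm $H$. It lies within $O(\delta)$ of a square, which proves (c). By construction $D\Phi(\xi)=\sigma$, so $h$ solves \eqref{ODE} on $[-t_1,t_1]$.

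\textit{Step 3: reaching the free boundary.} Continue $h$ beyond $t_1$ as the solution of \eqref{ODE}. Suppose that $h>0$, $t\le t_1+2\delta$ and $|\xi-\xi(t_1)|\le\delta$ up to some time. Until then $A>0$, $h''<0$ and $\xi\wedge\xi'<0$, so $A/B$ decreases. Therefore $A=O(\delta)$ and $B,N=1+O(\delta)$. Convexity of $H$ gives
$$D^2\Phi(\xi)[\mathbf n,\mathbf n]\ge(p-1)(\sigma\cdot\mathbf n)^2/N\ge c.$$
Thus $|h''|\le C\delta$, and $\xi$ has moved by only $O(\delta^2)$. Since $h(t_1)\le\delta$ and $h'=-1+O(\delta)$, the solution reaches zero transversally at some $t_0=1+O(\delta)$.

By \eqref{rel}, $N$ is increasing on $[0,t_0]$ and $N'\le C\delta$ on $[\frac12,t_0]$. Together with $N=1+O(\delta)$, this gives $0\le N(t_0)-N(t)\le C\delta(t_0-t)$ on $[0,t_0]$.

\textit{Step 4: proof of (d).} Let $|t|\le\frac35$. On $[-\frac9{10},\frac9{10}]$ we have $A\ge c$, $|B|\le C|t|$ and $(B/A)'=-\sigma\wedge\sigma'/A^2\ge\frac12$. So, for $|s|$ below a constant, $\sigma(t)+s(1,t)=\mu\,\sigma(\tau)$ with $|\tau-t|\le|t|/2$ and $\mu$ comparable to $1$.

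Write $(1,t)=\alpha_1\sigma(\tau)+\alpha_2\sigma'(\tau)$. By Step 1, $\alpha_1=O(1)$ and $\alpha_2=O(|\tau|)$. The matrix $D^2\Phi^*(\sigma)$ sends $\sigma$ to $\xi/(p-1)$ and $\sigma'$ to $\xi'$. Hence, with all functions evaluated at $\tau$,
$$
D^2\Phi^*(\sigma)[(1,t),(1,t)]=\frac{\alpha_1^2N}{p-1}+4\alpha_1\alpha_2\psi|h''|+\alpha_2^2A|h''|\le C(1+\tau^2|h''|)\le C .
$$
Homogeneity of $\Phi^*$ gives (d), on the larger range $|t|\le\frac35$.

\textit{Step 5: analyticity and normalization.} With $\delta$ fixed, approximate $H$ on the Euclidean unit circle, in $C^4$, by a trigonometric polynomial with the same symmetries. The extension to $\R^n$ is then analytic away from the origin. By continuous dependence in \eqref{ODE}, the estimates needed for (a)--(d) persist with larger constants.

Finally multiply $\rho$, $z$ and the solution by three factors $1+O(\delta)$, changing $H$ by the dual linear map, so that $t_0=1$, $h'(1)=-1$ and $N(1)=1$. The lemma follows with $\delta=\e/C$.
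\end{proof}

Note that $\psi(1)=\frac12$ and $0<A(1)\le\e$. For $t\ge1$ set $h=1-t$ and $\psi'=A(1)(2-t)^+$, keeping $h$ even and $\psi$ odd and continuous. Define on $\R^3$
$$
w=\rho\,h(t),\qquad u=w^+,\qquad \sigma=(\psi',\,t\psi'-2\psi),\qquad d=|w|/|X| .
$$
The field $\sigma$ is bounded, divergence free, and locally Lipschitz away from the origin. For $t\ge1$ it is $C\e$-Lipschitz in $t$, and for $t\ge2$ it is constant. Let $b$ and $P$ be associated with $\sigma$ as in \eqref{cal}. From (b) and (c),
\begin{equation}\label{small}
|P|\le C\e\,d,\qquad|\sigma\cdot\nabla w-p'\Phi^*(\sigma)|\le C\e\,d\,\chi_{\{w<0\}},\qquad\tfrac12\le\sigma\cdot\nabla w\le2 .
\end{equation}
The next estimate is the key one. Its constant does not depend on $\e$, although the ellipticity of $H$ does.

\begin{lemma}\label{l key}
Let $\e$ be small. If $v\ge0$ and $v-u\in W^{1,p}(\R^3)$ has compact support, then
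$$
\mathcal I(v):=\int_{\{v>0\}\triangle\{u>0\}}d\ dX\ \le\ C\,\mathcal B(v),\qquad\text{where}\quad\mathcal B(v):=\int_{\{v>0\}}b(X,\nabla v)\,dX .
$$
\end{lemma}

\begin{proof}
Let $\Psi(y)=\sup_{|s|\le1}(sy-s^2/2)$. This even convex function satisfies $|\Psi'(y)|=\min(|y|,1)$, $\ y\Psi'\le2\Psi$, $\ \Psi'^2\le2\Psi$ and $\Psi(2y)\le4\Psi(y)$.

For any vector $\mathbf v$, Young's inequality gives
$$b(X,\nabla v)\ge s\,\mathbf v\cdot\nabla v-\Phi^*(\sigma+s\mathbf v)+\Phi^*(\sigma).$$
Take $\mathbf v=\sigma$ and use homogeneity and \eqref{small}. Then take $\mathbf v=(1,t)=X/\rho$ and use (d); on a meridian plane $\Phi^*$ coincides with the planar transform. Optimizing in $s$, we obtain
\begin{align}
\Psi\big(\sigma\cdot\nabla(v-w)\big)&\le Cb(X,\nabla v)+C\e^2d^2\chi_{\{w<0\}}&&\text{in }\R^3,\label{co1}\\
\Psi\big(X\cdot\nabla(v-u)/u\big)&\le Cb(X,\nabla v)&&\text{in }\mathcal S:=\{|t|\le\tfrac12\}.\label{co2}
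\end{align}

\textit{Step 1: a Hardy inequality in $\mathcal S$.} Let $y=(v-u)/u$, which is integrable on $\mathcal S$ by Hardy's inequality in $W^{1,1}(\R^3)$. Let $g=X\cdot\nabla(v-u)/u$. On $\{v>0\}$ we have $X\cdot\nabla y=g-y$. On $\{v=0\}$ we have $y=-1$, and so $\nabla y=0$ almost everywhere. Integrating by parts along rays,
$$
3\int_{\mathcal S}\Psi(y)=\int_{\mathcal S\cap\{v>0\}}\Psi'(y)(y-g)\le\Big(2+\frac14\Big)\int_{\mathcal S}\Psi(y)+4\int_{\mathcal S\cap\{v>0\}}\Psi(g).
$$
This is where dimension three is used. By \eqref{co2},
\begin{equation}\label{Hardy}
\tfrac12\,|\mathcal S\cap\{v=0\}|\le\int_{\mathcal S}\Psi(y)\le C\mathcal B(v).
\end{equation}

\textit{Step 2: an inequality on the line.} Let $0<s_0\le1$. Let $V\ge0$ be absolutely continuous on $(-\infty,s_0]$ and vanish near $-\infty$. We claim that, with all integrals taken over $s<s_0$,
\begin{equation}\label{1D}
\int_{\{V>0\}\triangle\{s>0\}}\min(|s|,1)\,ds\le CE,\qquad E:=\Psi(V(s_0)-s_0)+\int_{\{V>0\}}\Psi(V'-1)\,ds .
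\end{equation}
Put $\varphi=V-s$. There are three contributions to the left side.

If $V$ has zeros in $[0,s_0]$, let $s_1$ be the largest. These zeros contribute at most $\Psi(s_1)$. Since $s_1\le|\varphi(s_0)|+\int_{s_1}^{s_0}|\varphi'|$, Jensen's inequality gives $\Psi(s_1)\le CE$.

On a component of $\{V>0\}$ contained in $(-\infty,0)$, the mean of $\varphi'$ is $-1$. By Jensen's inequality, the total length of such components is at most $2E$.

Finally, a component with endpoints $-s_2<0<s_3\le s_0$ contributes $\Psi(s_2)$. Here $\varphi(-s_2)=s_2$ and $\varphi(s_3)\le|\varphi(s_0)|$. So either $s_2\le2|\varphi(s_0)|$, or $\int_{-s_2}^{s_3}|\varphi'|\ge s_2/2$. In the second case, Jensen's inequality gives $E\ge s_2^2/(8(1+s_2))$. In both cases $\Psi(s_2)\le CE$, and \eqref{1D} follows.

\textit{Step 3: integration along the flow of $\sigma$.} In $\{t>\frac14\}$ use the coordinates $R=\rho\sqrt{2\psi}$, $\theta$ and $s=w/R=h/\sqrt{2\psi}$. Direct computation gives
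$$
\sigma\cdot\nabla R=0,\qquad\frac{ds}{dt}=-\frac{\sigma\cdot\nabla w}{(2\psi)^{3/2}},\qquad(\sigma\cdot\nabla w)\,dX=R^2\,dR\,d\theta\,ds .
$$
By (b), the region $\{\frac23\le s\le1\}$ lies in $\mathcal S$, and $\{t\ge\frac12\}\subset\{s\le\frac23\}$. Also $d\le C\min(|s|,1)$.

For almost every $(R,\theta)$, the function $V(s)=v/R$ is as in Step 2. It satisfies $V'-1=\sigma\cdot\nabla(v-w)/\sigma\cdot\nabla w$, and $V(s_0)-s_0=s_0y$ for $s_0\in[\frac23,1]$. Average \eqref{1D} over these $s_0$ and integrate against $R^2\,dR\,d\theta$. Do the same in $\{t<-\frac14\}$. With \eqref{co1} and \eqref{Hardy} we get $\mathcal I(v)\le C\mathcal B(v)+C\e^2\mathcal I(v)$. Since $\mathcal I(v)$ is finite, the last term can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t cone}]
With $G=H^p$ and $Q=p-1$, the functional is $pJ_\Phi$. Replacing a competitor by its positive part lowers the energy, so let $v\ge0$. First let $n=3$. We have $\int\sigma\cdot\nabla(v-u)=0$, and $b(X,\nabla u)=0$ in $\{u>0\}$. By \eqref{cal}, \eqref{small} and Lemma \ref{l key},
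$$
J_\Phi(v)-J_\Phi(u)=\mathcal B(v)+\int P\,(\chi_{\{v>0\}}-\chi_{\{u>0\}})\ge(1-C\e)\mathcal B(v)\ge\tfrac12\mathcal B(v)
$$
for small $\e$. If $\mathcal B(v)=0$, then $\{v>0\}=\{u>0\}$ up to a null set and $\nabla v=\nabla u$ there, so $v=u$.

For $n>3$, extend $u$ constantly in the other variables. Since $H(\xi)\ge H(\xi_1,\xi_2,\xi_3,0,\dots,0)$, the result follows by applying the case $n=3$ on almost every slice.
\end{proof}

\section{Blow-up limits that are not cones}\label{S DSS}

Lemma \ref{l key} leaves enough room for solutions near $u$ to remain minimizers. We use this to produce a minimizer that oscillates periodically in $\log|X|$. Throughout, $n=3$ and $H,\Phi,u$ are those of Section \ref{S cone}, with $\e$ small and fixed.

\begin{theorem}\label{t DSS}
Let $1<p<\infty$. There is a convex function $\tilde\Phi$ on $\R^3$, smooth with positive definite Hessian away from the origin and equal to $\Phi$ outside a compact subset of $\{0<H<1\}$, with the following property. Some Lipschitz function $\tilde u\ge0$ minimizes $J_{\tilde\Phi}$ in every ball, satisfies $\tilde u(RX)=R\tilde u(X)$ for some $R>1$, and has a free boundary that is smooth away from the origin and is not a cone.
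\end{theorem}

The blow-ups of $\tilde u$ at the origin are the functions $\tilde u(rX)/r$ with $1\le r\le R$. They do not all coincide, and none is homogeneous.

We first describe changes of the kernel that keep $u$ a solution. Let $\mathcal K=\{u>0\}$. The set $\nabla u(\overline{\mathcal K}\setminus\{0\})$ is an embedded surface with coordinates $(t,\theta)$ and normal $X/|X|$. Its part $\Sigma$ with $0<t<\frac12$ lies in $\{0<H<1\}$. We add to $\Phi$ smooth functions $\Pi$, supported near a compact part of $\Sigma$, such that $\div D\Pi(\nabla u)=0$ in $\mathcal K$. They are of two types.

\medskip\noindent\textit{Type I.} Let $\Pi=\mu(t,\theta)\,\varpi(\delta_\Sigma)$, where $\delta_\Sigma$ is the signed distance to $\Sigma$. Here $\varpi\ge0$ has small support, $\varpi(0)=\varpi'(0)=0$ and $\varpi''(0)=1$. On $\Sigma$ we have $\Pi=0$, $D\Pi=0$ and $D^2\Pi=\mu\,X\otimes X/|X|^2$.

For $\mu\ge0$ of any size, $\Phi+\Pi$ can be given a positive definite Hessian. To do so, choose $\varpi$ with $(\varpi'')^-$ small, and then replace it by $\varrho^2\varpi(\cdot/\varrho)$ with $\varrho$ small.

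\medskip\noindent\textit{Type II.} Given $g\in C_c^\infty(0,\frac14)$ and $k\in\mathbb N$, put
$$
\alpha_3=g'/h'',\qquad\alpha_2=-kg/\xi_1,\qquad\alpha_1=-\tfrac12(\alpha_3'+k\alpha_2),
$$
$$
\mathbf p=\alpha_1\cos k\theta\ e_\rho+\alpha_2\sin k\theta\ e_\theta+(\alpha_3+t\alpha_1)\cos k\theta\ e_z .
$$
Then $\rho\div\mathbf p=(2\alpha_1+\alpha_3'+k\alpha_2)\cos k\theta=0$. Moreover $\mathbf p\cdot\partial_t\nabla u$ and $\mathbf p\cdot\partial_\theta\nabla u$ are the two partial derivatives of $g\cos k\theta$. So there is a $\Pi$ with $\Pi=g\cos k\theta$ and $D\Pi=\mathbf p$ on $\Sigma$.

\medskip
The linearized free boundary problem at $u$ is $\div(a\nabla\varphi)=0$ in $\mathcal K$, where $a=D^2(\Phi+\Pi)(\nabla u)$. Linearizing the condition $H(\nabla u)=1$ gives $\sigma\cdot\nabla\varphi=\mathrm{const}\cdot\varphi/\rho$ on $\partial\mathcal K$. This is a conormal Robin condition, because $a\nabla u=(p-1)\sigma$ there.

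Use the coordinates $(\tau,t,\theta)$ with $\tau=\log(\rho A(t))$, and let $\nabla'=(\partial_t,\partial_\theta)$. Then
$$
a\nabla\varphi\cdot\nabla\varphi\,dX=e^\tau\big(M\varphi_\tau^2+2\varphi_\tau\,\mathbf c\cdot\nabla'\varphi+\mathbf S\nabla'\varphi\cdot\nabla'\varphi\big)\,d\tau\,dt\,d\theta,
$$
where $M,\mathbf c,\mathbf S$ depend only on $(t,\theta)$, and depend affinely on $\Pi$. We have
\begin{equation}\label{frames}
\rho\nabla\tau=e_\rho+\frac{A'}A\mathbf n,\qquad\rho\nabla t=\mathbf n=\frac{\partial_t\nabla u}{h''},\qquad\rho\nabla\theta=\frac{\partial_\theta\nabla u}{\xi_1}.
\end{equation}
For $\Pi=0$, these formulas and $\mathbf n\cdot\sigma'=-A$ give $\mathbf c=0$, $\mathbf S=\operatorname{diag}(1/|h''|,1/\xi_1)$ and $M=M_0(t)>0$. A perturbation of Type I changes only $M$, by $\mu/(A(1+t^2))$.

The function $e^{\kappa\tau}W(t,\theta)$ solves the linearized problem exactly when $\mathfrak B_\kappa(W,\cdot)=0$, where, for a fixed real $c_0$,
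\begin{multline*}
\mathfrak B_\kappa(W,\tilde W)=\int\Big(\mathbf S\nabla'W\cdot\nabla'\tilde W-\kappa(\kappa+1)MW\tilde W\\
+\kappa W\mathbf c\cdot\nabla'\tilde W-(\kappa+1)\tilde W\mathbf c\cdot\nabla'W\Big)dt\,d\theta-c_0\int_{|t|=1}W\tilde W\,d\theta .
\end{multline*}
We call $\kappa\in\mathbb C$ an \textit{exponent} if such a $W\neq0$ exists. Once an integer $k$ is chosen, we use only functions and perturbations that are even and $2\pi/k$-periodic in $\theta$.

\begin{lemma}\label{l spec}
There are an integer $k$ and perturbations $\Pi_0,\Pi_1,\Pi_2$, with $\Pi_0\ge0$ of Type I and $\Phi_0:=\Phi+\Pi_0$ having positive definite Hessian, such that the following holds for every small $s>0$. The kernels $\Phi_0+s(\Pi_1+r\Pi_2)$, $|r|\le1$, have a simple non-real exponent $\kappa(r)$, smooth in $r$. At some $r_*\in(-1,1)$ we have $\operatorname{Re}\kappa(r_*)=1$ and $\operatorname{Re}\kappa'(r_*)\ne0$, and the only exponents with real part $1$ are $\kappa(r_*)$ and its conjugate.
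\end{lemma}

\begin{proof}
\textit{Step 1: a double exponent.} Let $\mu_\vartheta(t)=\mu_1((t-\frac38)/\vartheta)$, where $\mu_1\ge0$ is a fixed nonzero bump supported in $[-1,1]$ and $\vartheta$ is small. For $M=M_0+\ell\mu_\vartheta$, consider the Sturm--Liouville form
$$
\int_{-1}^1\Big(\frac{y'^2}{|h''|}-2My^2\Big)dt-c_0\big(y(1)^2+y(-1)^2\big)\qquad\text{relative to}\quad\int_{-1}^1\frac{y^2}{\xi_1}\,dt .
$$
Fix a large $j$. The $j$-th eigenvalue is positive at $\ell=0$ and decreases strictly to $-\infty$. So it vanishes at a unique $\ell(\vartheta)>0$, which is continuous in $\vartheta$.

The corresponding eigenfunction $y_0$ has $j-1$ zeros. Off the bump it solves a fixed equation, so the number of its zeros there is bounded independently of $j$ and $\vartheta$. Hence two zeros lie in the bump, and Poincar\'e's inequality gives $\ell(\vartheta)\ge c\vartheta^{-2}$. Testing with $y=1$, we see that the first eigenvalue tends to $-\infty$ as $\vartheta\to0$. By continuity it equals $-k^2$ for a suitable $\vartheta$, for every large integer $k$. Let $y_k>0$ be the first eigenfunction, and let $\Pi_0$ realize this $M$.

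The Fourier modes $2k,3k,\dots$ of $\mathfrak B_1$ are positive definite. So the null space of $\mathfrak B_1$ is spanned by $W_0=y_0(t)$ and $W_1=y_k(t)\cos k\theta$. Since $\mathbf c=0$, every exponent has $\kappa(\kappa+1)\in\R$. Thus $1$ is the only exponent with real part $1$.

\textit{Step 2: an antisymmetric coupling.} For a perturbation of Type II,
$$
\mathfrak B_1(W_0,W_1)-\mathfrak B_1(W_1,W_0)=3\mathcal A,\qquad\mathcal A:=\int\mathbf c\cdot(W_0\nabla'W_1-W_1\nabla'W_0)\,dt\,d\theta .
$$
The matrix $D^2\Pi$ sends $\partial_t\nabla u$ to $\partial_t\mathbf p$ and $\partial_\theta\nabla u$ to $\partial_\theta\mathbf p$. So \eqref{frames} gives
$$
\mathbf c=\Big(-\frac{\alpha_1'+R_1}{A|h''|}\cos k\theta,\ -\frac{k\alpha_1+R_2}{A\xi_1}\sin k\theta\Big),
$$
with $R_1=\frac{A'}A(\alpha_3'+\alpha_1)$ and $R_2=\alpha_2+\frac{A'}A(k\alpha_3-t\alpha_2)$. Count both $\partial_t$ and $k$ as having order one. Then $R_1$ and $R_2$ have order two in $g$, and $2\alpha_1=g''/|h''|+k^2g/\xi_1$ up to a term of order one.

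On $[-1,\frac14]$ we can normalize $y_0$ to be independent of $k$. Fix $g\ge0$, $g\not\equiv0$, supported in an interval on which $y_0\ne0$. Since $y_k$ is a positive solution of its equation, $|\partial_t^iy_k|\le C_ik^iy_k$ on $\operatorname{supp}g$. There we also have
$$
\frac{y_k''}{|h''|}=\Big(\frac{k^2}{\xi_1}+O(k)\Big)y_k,\qquad
\Big(\frac{y_0y_k'-y_ky_0'}{|h''|}\Big)'=\frac{k^2y_0y_k}{\xi_1}.
$$
By the second identity, each of the two components of $\mathbf c$ contributes $\pi\int k^2\alpha_1y_0y_k/(A\xi_1)\,dt$ to $\mathcal A$ at leading order. Moving all derivatives off $g$, we obtain
$$
\mathcal A=\pi\int g\,y_k\Big(\frac{2k^4y_0}{A\xi_1^2}+O(k^3)\Big)dt .
$$
We fix $k$ so large that $\mathcal A\neq0$.

\textit{Step 3: splitting the exponent.} Normalize $W_0,W_1$ to be orthonormal in $L^2(M\,dt\,d\theta)$. The functions $W_0^2,W_0W_1,W_1^2$ are linearly independent on $\{0<t<\frac14\}$. So perturbations of Type I, with $\mu$ of arbitrary sign, add any symmetric matrix to $(\mathfrak B_1(W_i,W_j))$. By Step 2 we can choose $\Pi_1$ adding $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\Pi_2$ adding $\mathrm{Id}$.

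By Lyapunov--Schmidt reduction, the exponents near $1$ are the zeros of the determinant of a $2\times2$ matrix, analytic in $(\kappa,s,r)$, of the form
$$
(2-\kappa(\kappa+1))\,\mathrm{Id}+s(\mathsf J+r\,\mathrm{Id})+O(s^2+s|\kappa-1|).
$$
There are exactly two, and they are simple. They equal $1+s(r\pm i)/3+O(s^2)$, where the error is measured in $C^1$ with respect to $r$. This gives $r_*=O(s)$ and the transversal crossing.

On the rest of the line $\operatorname{Re}\kappa=1$ there are no exponents for small $s$. Indeed, ellipticity makes $\mathfrak B_\kappa$ uniformly coercive for large $|\operatorname{Im}\kappa|$, and on compact sets we use Step 1 and continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t DSS}]
\textit{Step 1: a periodic solution.} We follow the proof of the Hopf bifurcation theorem in \cite{CR}. Fix a small $s$ and write $\kappa(r_*)=1+i\omega_*$, with $\omega_*>0$. Let $\mathcal C=(\R/2\pi\mathbb Z)\times[-1,1]\times S^1$. For small $U\in C^{4,\alpha}(\mathcal C)$ and $\omega$ near $\omega_*$, define on $\overline{\mathcal K}$
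$$
T(X)=X-e^\tau\,U(\omega\tau,t,\theta)\,\sigma/N .
$$
Extend $T$ across $\partial\mathcal K$ to a bi-Lipschitz map of $\R^3$ with $|D^j(T-\mathrm{id})|\le C\|U\|_{C^4}|X|^{1-j}$ for $j\le4$. Put $\tilde u=u\circ T^{-1}$ and $\tilde\Phi=\Phi_0+s(\Pi_1+r\Pi_2)$. Consider the equations
$$
\div D\tilde\Phi(\nabla\tilde u)=0\ \text{ in }T(\mathcal K),\qquad H(\nabla\tilde u)=1\ \text{ on }T(\partial\mathcal K)\setminus\{0\}.
$$
Pull them back by $T$ and multiply the first by $e^\tau$. By scale invariance they become $\mathcal F(U,\omega,r)=0$, for a smooth map $\mathcal F$ with values in $C^{2,\alpha}(\mathcal C)\times C^{3,\alpha}(\partial\mathcal C)$ and with $\mathcal F(0,\omega,r)=0$.

The operator $\mathcal L(\omega,r)=D_U\mathcal F(0,\omega,r)$ is the linearized problem for $\varphi=e^\tau U(\omega\tau,t,\theta)$. It is an elliptic oblique derivative problem, hence Fredholm of index zero. On the $j$-th Fourier mode in the first variable it corresponds to $\kappa=1+ij\omega$. By Lemma \ref{l spec}, the null space and the cokernel of $\mathcal L(\omega_*,r_*)$ have real dimension two and come from $j=\pm1$.

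Let $U_0\neq0$ lie in the null space, and identify the cokernel with $\mathbb C$. Since the exponent is simple, the projections of $\partial_\omega\mathcal L\,U_0$ and $\partial_r\mathcal L\,U_0$ are $i$ and $-\kappa'(r_*)$, up to a common nonzero factor. They span $\mathbb C$ over $\R$.

Apply the implicit function theorem to $\varsigma^{-1}\mathcal F(\varsigma(U_0+U_1),\omega,r)$ at $\varsigma=0$, with $U_1$ in a complement of the null space. For small $\varsigma>0$ we obtain solutions $U=\varsigma U_0+O(\varsigma^2)$, with $(\omega,r)$ near $(\omega_*,r_*)$. They are smooth by Schauder theory, and $\tilde u(RX)=R\tilde u(X)$ with $R=e^{2\pi/\omega}$.

By the Robin condition and unique continuation, $U_0$ does not vanish identically on $\partial\mathcal C$. So $U$ depends on its first variable there. Since $\sigma$ is transversal to $\partial\mathcal K$, the free boundary $T(\partial\mathcal K)$ is not a cone.

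\textit{Step 2: minimality.} Below, $o(1)$ denotes quantities that are small when first $s$ and then $\varsigma$ is small. All $C^j$ norms are the scale invariant ones, $\sum_{i\le j}\sup|X|^i|D^i\cdot|$.

Let $\xi_\sigma=D\Phi^*(\sigma)$. In $\mathcal K$ it equals $\nabla u$. Outside $\mathcal K$ it avoids the support of $\Pi_0$, because $\sigma$ is nearly vertical there. So $\Phi_0$ and $\Phi$ agree to first order at $\xi_\sigma$, and $\Phi_0\ge\Phi$. Hence $\Phi_0^*(\sigma)=\Phi^*(\sigma)$ and
\begin{equation}\label{b0}
\mathcal D_{\Phi_0}(\xi,\xi_\sigma)\ge b(X,\xi),\qquad\text{where}\quad\mathcal D_F(\xi,\xi_0):=F(\xi)-F(\xi_0)-DF(\xi_0)\cdot(\xi-\xi_0).
\end{equation}

Write a competitor as $v\circ T^{-1}$, with $v$ as in Lemma \ref{l key}. Its energy is $\int F(X,\nabla v)+q\,\chi_{\{v>0\}}$, where
$$F(X,\xi)=\tilde\Phi(DT^{-\top}\xi)\det DT,\qquad q=\det DT/p' .$$
In $\mathcal K$, the field $\mathbf e=D_\xi F(X,\nabla u)-\sigma$ is divergence free and $o(1)$ in $C^2$. Extend it to $\R^3\setminus\{0\}$ with $C^2$ norm $o(1)$, and set
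$$
\tilde\sigma=\sigma+\mathbf e-X\int_0^1(\div\mathbf e)(\varrho X)\,\varrho^2\,d\varrho .
$$
Then $\tilde\sigma$ is bounded and divergence free in $\R^3$. It equals $D_\xi F(X,\nabla u)$ in the cone $\mathcal K$, and $\tilde\sigma-\sigma$ is $o(1)$ in $C^1$.

Put $\tilde P=q-F^*(X,\tilde\sigma)$ and $\tilde\xi=D_\sigma F^*(X,\tilde\sigma)$. Both $\tilde P-P$ and $\tilde\xi-\xi_\sigma$ are $o(1)$ in the scale invariant Lipschitz norm. The first vanishes on $\partial\mathcal K$, by the free boundary condition. The second vanishes in $\mathcal K$. Therefore
\begin{equation}\label{close}
|\tilde P|\le(C\e+o(1))\,d,\qquad|\tilde\xi-\xi_\sigma|\le o(1)\,d\,\chi_{\{w<0\}},
\end{equation}
with $C$ as in \eqref{small}.

We have $\mathcal D_F(\xi,\tilde\xi)\ge\frac12\mathcal D_{\Phi_0}(\xi,\tilde\xi)$ for all $\xi$. Near $\tilde\xi$ this follows from $C^2$ closeness and $D^2\Phi_0>0$. Away from $\tilde\xi$ it follows from $|F-\Phi_0|\le o(1)(1+|\xi|^p)$ and $\mathcal D_{\Phi_0}\ge c(1+|\xi|^p)$. Next, with constants depending on $\Phi_0$,
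$$
\mathcal D_{\Phi_0}(\xi,\tilde\xi)\ge\mathcal D_{\Phi_0}(\xi,\xi_\sigma)-C'|\tilde\xi-\xi_\sigma|\,|\xi-\xi_\sigma|,\qquad\mathcal D_{\Phi_0}(\xi,\xi_\sigma)\ge c'\,\Psi(|\xi-\xi_\sigma|).
$$
Young's inequality, \eqref{b0} and \eqref{close} now give
$$\mathcal D_F(\xi,\tilde\xi)\ge\tfrac14\,b(X,\xi)-o(1)\,d^2\chi_{\{w<0\}}.$$
Finally, apply the identity \eqref{cal} with $F$, $q$ and $\tilde\sigma$ in place of $\Phi$, $1/p'$ and $\sigma$:
\begin{align*}
J_{\tilde\Phi}(v\circ T^{-1})-J_{\tilde\Phi}(\tilde u)&=\int_{\{v>0\}}\mathcal D_F(\nabla v,\tilde\xi)+\int\tilde P\,(\chi_{\{v>0\}}-\chi_{\{u>0\}})\\
&\ge\tfrac14\mathcal B(v)-(C\e+o(1))\,\mathcal I(v).
\end{align*}
Here $C$ and the constant of Lemma \ref{l key} depend only on $p$. So the right side is nonnegative once $\e$, then $s$, and then $\varsigma$ are small. Thus $\tilde u$ is a minimizer.
\end{proof}

\end{document}
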